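\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\DM}{\operatorname{DM}}
\newcommand{\Chow}{\operatorname{Chow}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\num}{{\operatorname{num}}}
\newcommand{\ab}{{\operatorname{ab}}}
\newcommand{\near}{{\operatorname{near}}}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{qn}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Local factors of Voevodsky motives, degree by degree}
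\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a geometric motive $M$ over a global field, we define an Euler product $L^i(M,s)$ for each degree $i$, without choosing a prime $l$. Its factors are those of Serre if homological and numerical equivalence agree over the residue fields. Using the recent proof of the Tate conjecture for abelian varieties over finite fields, we remove this hypothesis for all mixed motives generated by abelian varieties. Their Weil--Deligne representations, monodromy included, are thus independent of $l$ in each degree and at each finite place not dividing $l$. We also construct a multiplicative zeta function, with conductors and local constants, which has a functional equation in positive characteristic. We do not prove Serre's conjecture for arbitrary varieties.
\end{abstract}
\maketitle

\section*{Introduction}

Let $M$ be a geometric motive over a global field $K$. Take a finite place $v$, with inertia group $I_v$ and residue field of order $q_v$, and a prime $l\nmid q_v$. Serre's recipe \cite{serre} attaches to the $i$-th cohomology group of $M$ the polynomial
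\[
P^i_{v,l}(M,T)=\det(1-T\varphi_v\mid H^i_l(M)^{I_v})\in\Q_l[T].
\]
It should have rational coefficients which do not depend on $l$. This is open for smooth projective varieties over number fields. For mixed motives it is open over function fields as well.

Kahn \cite{kahn} avoids the difficulty by defining a different function $L^\near(M,s)$, which is unconditional and multiplicative on exact triangles. Two things are lost on the way: the separation of cohomological degrees, and the monodromy operator. In particular, $L^\near$ already has an extra factor for an elliptic curve with multiplicative reduction.

We show here that one can keep both. We define polynomials $P^i_v(M,T)\in\Q[T]$ and Dirichlet series
\[
L^i(M,s)=\prod_v P^i_v(M,q_v^{-s})^{-1}
\]
with the following properties.

\begin{description}
\item[Convergence] $L^i(M,s)$ converges absolutely in a half-plane (Proposition \ref{conv}).
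\item[Good reduction] If $M$ is a direct summand of the cohomological motive of a smooth projective variety with good reduction at $v$, then $P^i_v=P^i_{v,l}$.
\item[Comparison] The same equality holds for every $M$ if $l$-adic homological equivalence equals numerical equivalence over the residue field (Theorem \ref{local}).
\item[Abelian reduction] It holds without this hypothesis when the nearby motive of $M$ is of abelian type, for example when $M$ belongs to the thick subcategory generated by abelian varieties. The Frobenius-semisimple Weil--Deligne representation on $H^i_l(M)$ is then independent of $l$ (Theorem \ref{WD}).
\item[Multiplicativity] There is a unique function $\zeta_K(M,s)$ which is multiplicative on exact triangles and equals $\prod_iL^i(M,s)^{(-1)^i}$ on Chow motives.
\item[Functional equation] In positive characteristic, $\zeta_K$ and $L^\near$ have functional equations whose constants are products of local terms independent of $l$ (Theorem \ref{FE}). This answers the last question of \cite{kahn}.
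\end{description}

The fourth property applies to the cone of any class in the motivic cohomology of a product of curves, and to iterated cones of such classes. Examples are the extensions defined by Ceresa cycles or by elements of $K_2$ of a curve, and the truncated path spaces of curves. Such mixed motives enter Scholl's formulation \cite{scholl} of the Beilinson conjectures.

This falls short of the real goal, which is Serre's conjecture for all smooth projective varieties. For an arbitrary variety we only obtain a divisibility and a numerical criterion (Corollary \ref{crit}). We prove no new case of the weight-monodromy conjecture.

The depth of the abelian case lies in Theorem \ref{tate}, which we quote. It combines Milne's work \cite{milne99} with the 2026 preprint \cite{oai}. None of the other properties depends on that preprint.

The other ingredients are older. André and Kahn \cite{ak} used numerical motives as a substitute for a cohomology theory. Weight complexes are due to Gillet and Soulé and, for Voevodsky motives, to Bondarko \cite{bond}. Binda, Gallauer and Vezzani \cite{bgv} applied them to nearby motives. Independence of $l$ for alternating traces with correspondences is a theorem of T.~Saito \cite{saito}. For smooth projective varieties over function fields, Serre's conjecture is due to Deligne and Terasoma \cite{ter}.

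\subsection*{Strategy}
Ayoub's specialisation functor sends $M$ to a motive over the residue field, together with a monodromy operator. The function $L^\near$ only remembers the class of this motive in $K_0$. We keep its weight complex, and reduce it modulo numerical equivalence. The result is a complex in a semisimple abelian category, so it has cohomology objects on which the monodromy operator has a kernel. This is done in Sections 1 and 2. Sections 3 and 4 are global.

\subsection*{Conventions and notation}
We write $\DM(E)$ for the category of geometric motives over a field $E$, with rational coefficients. It does not change when $E$ is replaced by its perfect closure. We set $h(X)=M(X)^*$. The category $\Chow(E)$ consists of the summands of finite sums of objects $h(X)(n)[2n]$, with $X$ smooth projective.

The functors $H^i_l$ are covariant, with $H^i_l(h(X))=H^i(\bar X,\Q_l)$. Frobenius elements are geometric, and $l$ is always prime to the residue characteristic under consideration.

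\section{Numerical cohomology over a finite field}

In this section $k=\F_q$.

\subsection{Pure motives}
Let $\sH_l$ and $\sN$ be the pseudo-abelian categories of pure motives over $k$, with rational coefficients, modulo $l$-adic homological equivalence and numerical equivalence respectively. By Jannsen \cite{jannsen}, $\sN$ is semisimple abelian.

Every pure motive $P$ has a Frobenius endomorphism $F$, which commutes with all morphisms, and $H^b_l(P)$ is pure of weight $b$. By Katz and Messing \cite{km}, the Künneth projectors of a smooth projective variety are polynomials in $F$ with rational coefficients independent of $l$. Hence $\sH_l$ and $\sN$ are graded by weight, and the grading $A=\bigoplus_b A_b$ of $\sN$ does not involve $l$.

\begin{lemma}\label{minimal}
a) The functor $P\mapsto\bar P$ from $\sH_l$ to $\sN$ is full, essentially surjective and conservative.\\
b) Any bounded complex of $\sH_l$ is the direct sum of a contractible complex and a complex whose differentials are numerically trivial.
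\end{lemma}

\begin{proof}
a) Fullness is clear. Let $f$ be a numerically trivial endomorphism of $P$. Since the Künneth projectors are algebraic, all positive powers of $f$ have trace $0$ on each $H^b_l(P)$. Thus $f$ is nilpotent. Both idempotents and inverses lift modulo a nil ideal, which gives the two other claims.

b) Let $C$ be a complex with $\bar d^a\ne0$. By semisimplicity, the identity of some nonzero object of $\sN$ factors through $\bar d^a$. By a), there are $P\neq 0$ in $\sH_l$ and morphisms $\alpha:P\to C^a$, $\beta:C^{a+1}\to P$ such that $\beta d^a\alpha$ is invertible.

Consider the complex $P\xrightarrow{1}P$, placed in degrees $a,a+1$. The pairs $(\alpha,d^a\alpha)$ and $(\beta d^a,\beta)$ are chain maps from it to $C$ and back, and their composition is invertible. Hence it is a direct summand of $C$. We conclude by induction on $\sum_{a,b}\dim H^b_l(C^a)$.
\end{proof}

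For $A\in\sN$, put
\[
\Pi(A,T)=\exp\Big(-\sum_b\sum_{n\ge1}(-1)^b\tr(F^n\mid A_b)\frac{T^n}{n}\Big)\in\Q[[T]],
\]
where $\tr$ is the categorical trace for the geometric commutativity constraint. If $A=\bar P$, the Lefschetz formula gives
\begin{equation}\label{Pi}
\Pi(A,T)=\prod_b\det(1-TF\mid H^b_l(P)).
\end{equation}
By Lemma \ref{minimal} a), $\Pi(A,T)$ is therefore always a polynomial. It is multiplicative on direct sums. We call its degree the \emph{rank} of $A$ and its inverse roots the \emph{eigenvalues} of $A$.

We write $A(-1)$ for the tensor product of $A$ with the Lefschetz motive, so that $\Pi(A(-1),T)=\Pi(A,qT)$.

\subsection{Geometric motives}
We use the weight complex functor
\[
t:\DM(k)\to K^b(\Chow(k)).
\]
It is triangulated, restricts to the identity on Chow motives \cite{bond}, and is symmetric monoidal \cite{aoki}.

For $P\in\DM(k)$, there is a spectral sequence
\[
E_1^{a,b}=H^b_l(t^aP)\Rightarrow H^{a+b}_l(P),
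\]
which is functorial from $E_2$ onwards \cite{bond}. Its $b$-th row is pure of weight $b$. So it degenerates at $E_2$, and Frobenius splits the filtration on the abutment. This yields a functorial, Frobenius-equivariant isomorphism
\begin{equation}\label{ss}
H^i_l(P)\simeq\bigoplus_{a+b=i}H^a\big(H^b_l(tP)\big).
\end{equation}

\begin{defn}
The \emph{numerical cohomology} of $P\in\DM(k)$ is
\[
H^i_\num(P)=\bigoplus_{a+b=i}H^a(\overline{tP})_b\in\sN.
\]
\end{defn}

Exact triangles give long exact sequences of numerical cohomology. Moreover,
\begin{equation}\label{formal}
H^i_\num(P(-1))=H^i_\num(P)(-1),\qquad H^i_\num(P^*)=H^{-i}_\num(P)^*.
\end{equation}
For the first formula, note that $\Q(-1)$ is the Lefschetz motive shifted by $[2]$. Twisting thus raises $b$ by $2$ and lowers $a$ by $2$. The second formula holds because $t$ is monoidal and duality is exact on $\sN$.

\begin{prop}\label{compare}
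a) The polynomial $\det(1-TF\mid H^i_l(P))$ divides $\Pi(H^i_\num(P),T)$ in $\Q_l[T]$. The alternating products over $i$ of these two families of polynomials are equal.\\
b) Let $u:P\to P'$ be a morphism of $\DM(k)$. Suppose that $tP$ and $tP'$ are represented by complexes such that every numerically trivial morphism between any two of their terms vanishes in $\sH_l$. Then
\[
\det(1-TF\mid\Ker H^i_l(u))=\Pi(\Ker H^i_\num(u),T).
\]
\end{prop}

\begin{proof}
a) By Lemma \ref{minimal} b), we may represent the image of $tP$ in $K^b(\sH_l)$ by a complex $C$ with numerically trivial differentials. By \eqref{Pi},
\[
\Pi(H^i_\num(P),T)=\prod_{a+b=i}\det(1-TF\mid H^b_l(C^a)).
\]
By \eqref{ss}, the $H^i_l(P)$ are the cohomology groups of a complex of Frobenius modules whose $i$-th term is $\bigoplus_{a+b=i}H^b_l(C^a)$. Both claims follow.

b) Let $\mathcal S\subset\sH_l$ consist of the summands of finite sums of the given terms. The functor $\mathcal S\to\sN$ is fully faithful, and its essential image is closed under summands. Hence $\mathcal S$ is semisimple abelian. The additive functors $\mathcal S\to\sN$ and $H^b_l$ are therefore exact.

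Form in $\mathcal S$ the cohomology objects of $tP$ and $tP'$, and then the kernels of the maps induced by $u$. Applying the two functors to these kernels, we conclude by \eqref{Pi} and \eqref{ss}.
\end{proof}

\subsection{Motives of abelian type}
For any field $E$, let $\Chow^\ab(E)$ consist of the summands of finite sums of motives $h(A)(n)[2n]$. Here $A$ is an abelian variety over a finite separable extension of $E$, viewed as an $E$-scheme. Let $\DM^\ab(E)$ be the thick subcategory of $\DM(E)$ which they generate. It is stable under tensor products and contains the motives of curves.

\begin{thm}[\cite{milne99,oai}; see {\cite[Th.~3.1]{milne26}}]\label{tate}
Let $A$ be an abelian variety over $\F_q$. For every $r$, the order of the pole of $Z(A,T)$ at $T=q^{-r}$ is the rank of the group of codimension $r$ cycles on $A$ modulo numerical equivalence.
\end{thm}

By \cite[Th.~2.9]{tate}, this equality implies that numerical equivalence on $A$ equals $l$-adic homological equivalence, for every $l\nmid q$.

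\begin{cor}\label{abcor}
Suppose that $P_{\bar k}$ and $P'_{\bar k}$ belong to $\DM^\ab(\bar k)$. Then the conclusion of Proposition \ref{compare} b) holds for all $u$ and all $l$.
\end{cor}

\begin{proof}
The category $\DM(\bar k)$ is the colimit of the categories $\DM(k')$, for $k'/k$ finite. Hence $P_{k'}\in\DM^\ab(k')$ for some $k'$. As $P$ is a summand of the direct image of $P_{k'}$, we have $P\in\DM^\ab(k)$. The same applies to $P'$.

The category $K^b(\Chow^\ab(k))$ is idempotent complete \cite{bs}, so its essential image in $K^b(\Chow(k))$ is thick. It therefore contains $tP$ and $tP'$.

The product of two of the generating schemes is a disjoint union of abelian varieties over finite fields. Theorem \ref{tate} now gives the hypothesis of Proposition \ref{compare} b).
\end{proof}

\section{Local factors}

Let $v$ be a finite place of $K$, with residue field $k$ and Weil group $W_v$. We fix a uniformiser at each place. For an $l$-adic representation $V$, let $V^u$ be the largest subspace on which $I_v$ acts unipotently.

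\subsection{Nearby motives}\label{nearby}
We need Ayoub's unipotent specialisation functor, with its monodromy operator, and his full nearby cycle functor:
\[
\Upsilon_v:\DM(K)\to\DM(k),\qquad N:\Upsilon_v\to\Upsilon_v(-1),
\]
\[
\Psi_v:\DM(K)\to\DM(\bar k).
\]
They are triangulated and commute with Tate twists. We quote the following properties from \cite[Ch.~3]{ay1} and \cite[\S\S10--11]{ay2}; see also \cite{bgv}.

\begin{itemize}
\item[(i)] There are natural isomorphisms $H^i_l(\Upsilon_vM)\simeq H^i_l(M)^u$. They carry $F$ to a Frobenius element of $W_v$ and, up to a nonzero scalar, $N$ to the logarithm of the monodromy.
\item[(ii)] If $X$ has a smooth projective model with special fibre $X_v$, then $\Upsilon_vh(X)\simeq h(X_v)$.
\item[(iii)] There is an isomorphism $\Upsilon_v(M^*)\simeq(\Upsilon_vM)^*$ which carries $N$ to $-{}^tN$.
\item[(iv)] The functor $\Psi_v$ is symmetric monoidal and is insensitive to finite separable extensions of $K$. The motive $(\Upsilon_vM)_{\bar k}$ is a direct summand of $\Psi_vM$.
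\item[(v)] If $X$ has a strictly semistable projective model, then $\Psi_vh(X)$ lies in the thick subcategory generated by the Tate twists of the motives of the geometric strata of the special fibre.
\end{itemize}

\subsection{The definition}

\begin{defn}
For $M\in\DM(K)$ and $j\ge1$, set
\[
P^{i,j}_v(M,T)=\Pi\big(\Ker(N^j\mid H^i_\num(\Upsilon_vM)),T\big)\in\Q[T],
\]
and $P^i_v=P^{i,1}_v$.
\end{defn}

\begin{defn}
We say that $M$ has \emph{abelian reduction} at $v$ if $\Psi_vM\in\DM^\ab(\bar k)$.
\end{defn}

\begin{lemma}\label{examples}
The motives with abelian reduction at $v$ form a thick tensor subcategory of $\DM(K)$, and the condition is preserved by finite separable extensions of $K$. This subcategory contains $\DM^\ab(K)$. It also contains $h(X)$ whenever $X$ has a strictly semistable projective model whose strata have motives of abelian type.
\end{lemma}

\begin{proof}
The first sentence follows from (iv), and the last from (v). In particular, a smooth projective curve has abelian reduction, by the semistable reduction theorem.

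Let $A$ be an abelian variety. After a finite separable extension, there is a surjection $C^n\to A$ with $C$ a smooth projective curve. Then $h(A)$ is a summand of $h(C)^{\otimes n}$, so it has abelian reduction.
\end{proof}

\begin{thm}\label{local}
Assume one of the following.
\begin{itemize}
\item[a)] $\Upsilon_vM$ is a Chow motive.
\item[b)] Numerical equivalence equals $l$-adic homological equivalence on smooth projective $k$-varieties.
\item[c)] $M$ has abelian reduction at $v$.
\end{itemize}
Then, for all $i$ and all $j\geq1$,
\[
P^{i,j}_v(M,T)=\det\big(1-T\varphi_v\mid\Ker(N^j\mid H^i_l(M)^u)\big).
\]
In particular, $P^i_v(M,T)=P^i_{v,l}(M,T)$.
\end{thm}

\begin{proof}
The right hand side does not depend on the choice of $\varphi_v$, since $I_v$ acts trivially on the quotients $\Ker N^j/\Ker N^{j-1}$ of $H^i_l(M)^u$. By (i), it equals $\det(1-TF\mid\Ker H^i_l(u))$ for the morphism
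\[
u=N^j:\Upsilon_vM\to\Upsilon_vM(-j).
\]

In case a), the cohomology of degree $i$ of the source has weight $i$ and that of the target has weight $i+2j$. This is so both numerically and $l$-adically. Hence $u$ induces $0$ in both theories, and \eqref{Pi} applies.

Case b) follows from Proposition \ref{compare} b). Case c) follows from (iv) and Corollary \ref{abcor}.

Finally, the kernel of $N$ on $V^u$ is $V^{I_v}$.
\end{proof}

By (ii), case a) covers the summands of $h(X)(n)[2n]$ when $X$ has good reduction at $v$.

\subsection{Weil--Deligne representations}

\begin{thm}\label{WD}
Let $M$ have abelian reduction at $v$, for instance $M\in\DM^\ab(K)$. Fix $i$, and choose isomorphisms $\bar\Q_l\simeq\C$. Then the Frobenius-semisimplification of the Weil--Deligne representation on $H^i_l(M)$ depends neither on $l\nmid q_v$ nor on these isomorphisms. Its character has rational values.

In particular, the local factor, the conductor and the local constant of $H^i_l(M)$ at $v$ are independent of $l$.
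\end{thm}

\begin{proof}
Take two primes $l,l'$, and an element $\sigma\in W_v$ which maps to a positive power of Frobenius. Choose an open subgroup $J$ of $I_v$, normal in $W_v$, which acts unipotently on $H^i_l(M)$ and on $H^i_{l'}(M)$.

The subgroup $J\rtimes\langle\sigma\rangle$ is open and of finite index in $W_v$. It is thus the Weil group of a finite separable extension of $K_v$. By Krasner's lemma, this extension is a completion $E_w$ of a finite separable extension $E/K$.

At $w$, the inertia group is $J$ and $\sigma$ is a Frobenius element. By Lemma \ref{examples} and Theorem \ref{local},
\[
\det\big(1-T\sigma\mid\Ker(N^j\mid H^i_l(M))\big)=P^{i,j}_w(M_E,T),
\]
and likewise for $l'$. So the trace of $\sigma$ on $\Ker N^j$ is the same rational number for $l$ and $l'$.

This extends to all $\sigma\in W_v$. Indeed, the sequence $n\mapsto\tr(\sigma\varphi_v^n\mid\Ker N^j)$ satisfies the linear recurrence given by the characteristic polynomial of $\varphi_v$. That polynomial is rational, is the same for $l$ and $l'$, and has nonzero constant term. The terms with $n\gg0$ therefore determine the term $n=0$.

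It remains to see that the characters of the $\Ker N^j$ determine a Frobenius-semisimple Weil--Deligne representation. Such a representation is a sum over $m\ge 1$ of blocks of length $m$. Let $\tau_m$ be the kernel of $N$ on the sum of the blocks of length $m$. Then $N^{j-1}$ identifies $\Ker N^j/\Ker N^{j-1}$, up to a Tate twist, with $\bigoplus_{m\ge j}\tau_m$. Hence the characters determine every $\tau_m$.
\end{proof}

Without a hypothesis on the reduction, we only have the following.

\begin{cor}\label{crit}
Let $X$ be a smooth projective $K$-variety with strictly semistable reduction at $v$. Then $\det(1-T\varphi_v\mid H^i(\bar X,\Q_l))$ divides the rational polynomial $\Pi(H^i_\num(\Upsilon_vh(X)),T)$. In particular,
\begin{equation}\label{betti}
\rk H^i_\num(\Upsilon_vh(X))\ge b_i(X).
\end{equation}
If equality holds in \eqref{betti}, the two polynomials coincide for all $l\nmid q_v$.
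\end{cor}

\begin{proof}
Inertia acts unipotently, so we may combine (i) with Proposition \ref{compare} a). The Betti number $b_i(X)$ does not depend on $l$.
\end{proof}

\begin{qn}
Is \eqref{betti} always an equality? A positive answer for all $X$ would give the independence of $l$ of Frobenius polynomials in each degree, in the semistable case. We know of no general proof which avoids the standard conjectures.
\end{qn}

\section{Global $L$-functions}

\begin{prop}\label{conv}
For any $M\in\DM(K)$, the product
\[
L^i(M,s)=\prod_vP^i_v(M,q_v^{-s})^{-1}
\]
converges absolutely for $\operatorname{Re}(s)\gg0$. It is multiplicative on direct sums, and
\[
L^i(M[1],s)=L^{i+1}(M,s),\qquad L^i(M(1),s)=L^i(M,s+1).
\]
\end{prop}

\begin{proof}
Consider the motives $M$ with the following property: there are constants $c,w$ such that, for almost all $v$, the object $\bigoplus_iH^i_\num(\Upsilon_vM)$ has rank $\le c$ and weights $\le w$.

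By the long exact sequences, these motives form a thick subcategory. By (ii), it contains the Chow motives, so it is all of $\DM(K)$.

Apart from finitely many factors, the Euler product is thus dominated by the $c$-th power of the zeta function of $K$ at $\operatorname{Re}(s)-w/2$. The identities follow from the definition and \eqref{formal}.
\end{proof}

Bondarko proved that $K_0(\Chow(K))\to K_0(\DM(K))$ is an isomorphism, the first group being that of an additive category \cite{bond}. Hence the following definition makes sense.

\begin{defn}
We denote by $\zeta_v(M,s)$ the unique function on $\DM(K)$ which is multiplicative on exact triangles and satisfies
\[
\zeta_v(M,s)=\prod_iP^i_v(M,q_v^{-s})^{(-1)^{i+1}}\quad\text{for }M\in\Chow(K).
\]
We put $\zeta_K(M,s)=\prod_v\zeta_v(M,s)$.
\end{defn}

For a graded numerical motive or Frobenius module $A^\bullet$ over the residue field at $v$, write
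\[
L(A^\bullet,s)=\prod_{i,\alpha}(1-\alpha q_v^{-s})^{(-1)^{i+1}},\qquad
\delta(A^\bullet,s)=\prod_{i,\alpha}(-\alpha q_v^{-s})^{(-1)^i},
\]
where $\alpha$ runs through the eigenvalues of $A^i$. Checking one eigenvalue at a time, we find
\begin{equation}\label{elem}
L((A^\bullet)^*(-1),1-s)=\delta(A^\bullet,s)\,L(A^\bullet,s).
\end{equation}

By \cite{kahn}, $L_v^\near(M,s)$ is the zeta function of $\Upsilon_vM$. By Proposition \ref{compare} a), it equals $L(H^\bullet_\num(\Upsilon_vM),s)$. For a Chow motive $M$, we get
\begin{equation}\label{nearcomp}
L^\near_v(M,s)=\zeta_v(M,s)\,L(Q_v^\bullet(M),s),
\end{equation}
where $Q_v^i(M)=H^i_\num(\Upsilon_vM)/\Ker N$.

We have $Q_v^\bullet(M)=0$ for almost all $v$. Hence, for every $M\in\DM(K)$, the functions $\zeta_K(M,s)$ and $L^\near(M,s)$ differ by finitely many Euler factors. By Theorem \ref{local}, $\zeta_K(h(X),s)$ is Serre's alternating product when $X$ is, for example, an abelian variety or a product of curves.

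\section{Conductors and the functional equation}

\subsection{Local constants}
Let $M$ be a Chow motive. Let $\rho_v(M)$ be the alternating sum of the semisimplifications of the representations $H^i_l(M)$ of $W_v$, transported to $\C$.

Saito's theorem \cite[Th.~0.1]{saito} concerns a smooth proper variety over $K_v$, an algebraic self-correspondence, and an element of $W_v$ of nonnegative degree. It says that the alternating trace of their composition is a rational number independent of $l$. Applying it to the projector of $M$, we see that $\rho_v(M)$ is independent of $l$.

Fix a nontrivial additive character and a Haar measure on $K_v$. Let $a(\rho)$ be the Artin conductor of a virtual representation $\rho$ of $W_v$, and $\varepsilon(\rho,s)$ its Langlands--Deligne constant \cite{deligne}.

\begin{defn}
For $M\in\Chow(K)$, set
\[
f_v(M)=a(\rho_v(M))+\sum_i(-1)^i\rk Q^i_v(M),
\]
\[
\varepsilon_v(M,s)=\varepsilon(\rho_v(M),s)\,\delta(Q_v^\bullet(M),s).
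\]
We extend $\rho_v$, $f_v$ and $\varepsilon_v$ to $\DM(K)$ through $K_0$.
\end{defn}

None of these invariants depends on $l$.

\begin{lemma}\label{gamma}
For a Chow motive $M$,
\[
\frac{\zeta_v(M,s)}{\zeta_v(M^*,1-s)}=\delta(Q_v^\bullet(M),s)\,\frac{L^\near_v(M,s)}{L^\near_v(M^*,1-s)}.
\]
The same formula holds for the alternating product of Serre's $l$-adic factors, with $Q_v^i(M)$ replaced by $H^i_l(M)^u/H^i_l(M)^{I_v}$.
\end{lemma}

\begin{proof}
Put $H=H^i_\num(\Upsilon_vM)$. The image of $N:H(1)\to H$ is $Q^i_v(M)(1)$. Its dual is the coimage of ${}^tN:H^*\to H^*(-1)$. By (iii) and \eqref{formal}, this gives
\[
Q_v^{-i}(M^*)\simeq Q^i_v(M)^*(-1).
\]
Now apply \eqref{nearcomp} to $M$ and $M^*$, and use \eqref{elem}. The $l$-adic proof is identical, in view of (i).
\end{proof}

\subsection{The case of characteristic $p$}
Let $K$ be the function field of a smooth, projective, geometrically connected curve of genus $g$ over $\F_q$. We take the local components of a nontrivial character of $\mathbf A_K/K$, and the self-dual measures.

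\begin{thm}\label{FE}
For every $M\in\DM(K)$, the function $\zeta_K(M,s)$ lies in $\Q(q^{-s})$, and
\begin{align*}
\zeta_K(M,s)&=\prod_v\varepsilon_v(M,s)\cdot\zeta_K(M^*,1-s),\\
L^\near(M,s)&=\prod_v\varepsilon(\rho_v(M),s)\cdot L^\near(M^*,1-s).
\end{align*}
The two products of local constants are monomials in $q^{-s}$, of degrees
\[
(2g-2)\chi(M)+\sum_vf_v(M)\deg v
\]
and
\[
(2g-2)\chi(M)+\sum_va(\rho_v(M))\deg v
\]
respectively, where $\chi(M)=\tr(1_M)$.
\end{thm}

\begin{proof}
All terms factor through $K_0$, so we may assume that $M$ is a Chow motive.

Let $V=H^i_l(M)$. By Grothendieck's theory and Laumon's product formula \cite{laumon}, its $L$-function with Serre's local factors is rational in $q^{-s}$ and satisfies
\[
L(V,s)=\prod_v\Big(\varepsilon(V_v^{\rm ss},s)\det(-\varphi_vq_v^{-s}\mid V^u/V^{I_v})\Big)\,L(V^*,1-s).
\]
Here $V_v^{\rm ss}$ is the semisimplification of the restriction of $V$ to $W_v$.

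Take the alternating product over $i$. The $l$-adic part of Lemma \ref{gamma} cancels the determinants and gives the equation for $L^\near$. Its numerical part then gives the equation for $\zeta_K$.

Only finitely many Euler factors have been changed, so $\zeta_K(M,s)$ is a rational function of $q^{-s}$. Its power series has rational coefficients, hence it lies in $\Q(q^{-s})$.

Finally, $\varepsilon(\rho,s)=\varepsilon(\rho,0)q_v^{-s(a(\rho)+n_v\dim\rho)}$, where $n_v$ is the level of the additive character. Since $\sum_vn_v\deg v=2g-2$, we obtain the stated degrees.
\end{proof}

\begin{rk}
Lemma \ref{gamma} also holds over number fields. There, meromorphic continuation and a functional equation for one of $\zeta_K$ and $L^\near$ imply the same for the other. We prove neither.
\end{rk}

\end{document}
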